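\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The critical power for quasilinear wave equations]{The critical power for classical solutions to quasilinear wave equations with first-order derivatives in the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $n\geq2$ and $p>1$ for which John's equation $\Box u=\partial_t(|\partial_tu|^p)$ on $\R^n$ has global $C^2$ solutions for small, smooth, compactly supported data. This happens exactly when $p>\max\{3,(n+3)/2\}$, or $p$ is an even integer larger than the Glassey exponent $1+2/(n-1)$. Thus the Glassey exponent is critical only in dimension two. Global existence is proved for a general class of homogeneous coefficients, without symmetry. For $p\leq(n+3)/2$ not an even integer, we construct smooth data with no local $C^2$ solution, by making the zero set of $\partial_tu$ contain a piece of an incoming characteristic cone.
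\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$, $p>1$ and $F(v)=|v|^p$. We consider the quasilinear wave equation
\begin{equation}\label{eq-John}
\left\{\begin{aligned}
&\Box u:=\partial_t^2u-\Delta u=\partial_t[F(\partial_tu)],&&(t,x)\in(0,T)\times\R^n,\\
&u(0,x)=\ep\phi(x),\quad \partial_tu(0,x)=\ep\psi(x),&&x\in\R^n,
\end{aligned}\right.
\end{equation}
with real-valued $\phi,\psi\in C_c^\infty(\R^n)$. It is the time derivative of the fully nonlinear equation $\Box U=|\partial_t^2U|^p$. By a solution we always mean a classical one, of class $C^2$.

Our aim is to find the powers for which small data give global solutions. Two exponents enter:
\[
p_G(n)=1+\frac2{n-1},\qquad p_*(n)=\max\Big\{3,\frac{n+3}2\Big\}.
\]
They agree for $n=2$, and $p_*(n)>p_G(n)$ for $n\geq3$. We show that the critical power is $p_*(n)$.

We first review what is known. For the semilinear equation $\Box u=|\partial_tu|^p$, Glassey \cite{Gl} conjectured that $p_G(n)$ is critical. Blow-up for $p\leq p_G(n)$ holds in all dimensions; see John \cite{J81} and Zhou \cite{Zh}. Global existence for $p>p_G(n)$ was proved for $n=2,3$ by Hidano--Tsutaya \cite{HTs} and Tzvetkov \cite{Tz}. Radial solutions in higher dimensions were treated by Hidano--Wang--Yokoyama \cite{HWY}.

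The same exponent governs quasilinear equations with \emph{smooth} nonlinearities. If the nonlinearity depends on $(\partial u,\partial^2u)$ and vanishes to an integer order $p>p_G(n)$, small solutions are global by Klainerman's theorem \cite{Kl}; see also \cite{Ho,LZ}. John \cite{J80,J81} used \eqref{eq-John} with $n=3$ and $p=2$ to show that this restriction is needed. For \eqref{eq-John}, the smooth theory covers only even integers $p$. Real powers have been studied in one dimension by Haruyama--Takamura \cite{HT}, who mention higher dimensions among the remaining problems, and by Sugiyama--Yamanoi \cite{SY}. We know of no earlier determination of the critical power of \eqref{eq-John} for $n\geq2$.

It is known that a rough power can destroy high regularity. For semilinear heat and Schr\"odinger equations, Cazenave--Dickstein--Weissler \cite{CDW} and Pineau--Taylor \cite{PT} found smooth data with no solution in Sobolev spaces of large order. For \eqref{eq-John} the loss reaches the classical solution itself, already in dimension three.

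Here is a heuristic explanation. Suppose that $\partial_tu$ has a simple zero along a piece of an incoming characteristic cone $\{q=0\}$. The wave speed then has a singularity of type $|q|^{p-1}$, and it passes this singularity to $\partial u$. Focusing costs $(n-1)/2$ derivatives (cf.\ Littman \cite{Li}). Near the vertex $(t_0,0)$ we therefore expect
\[
|\partial^2u(t,0)|\sim|t-t_0|^{p-2-\frac{n-1}2}.
\]
On the other hand, $F'(\partial_tu)$ should lie in $H^s$ for $s<p-\frac12$, while the energy method needs $s>\frac n2+1$. Both computations lead to $p=(n+3)/2$. The main difficulty is that the cone depends on the solution, so the zero set must be placed on it exactly, and this must be done with $C^\infty$ data.

Our main result is the following.

\begin{theorem}\label{thm-main}
Let $n\geq2$ and $p>1$. The following are equivalent.
\begin{enumerate}
\item For all $\phi,\psi\in C_c^\infty(\R^n)$, the problem \eqref{eq-John} has a global solution for every sufficiently small $\ep>0$.
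\item Either $p>p_*(n)$, or $p$ is an even integer and $p>p_G(n)$.
\end{enumerate}
\end{theorem}

The existence part holds for the more general problem
\begin{equation}\label{eq-general}
\Box u=\sum_{k,l=0}^n\gamma^{kl}(\partial u)\partial_k\partial_lu,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}

\begin{definition}
For $\mu>0$, the class $\mathcal H_\mu$ consists of finite sums of functions $\gamma\circ L$. Here $L:\R^{1+n}\to\R^N$ is linear, and $\gamma\in C^\infty(\R^N\setminus\{0\})$ is positively homogeneous of degree $\mu$.
\end{definition}

\begin{theorem}\label{thm-global}
Let $n\geq2$, $p>p_*(n)$, $\gamma^{kl}\in\mathcal H_{p-1}$ and $\frac n2+1<s<p-\frac12$. If $n=2$, fix $R>0$ and assume that the data are supported in $B_R$. There is $\ep_1>0$ such that, whenever $u_0\in L^2$ and
\[
\|(\nabla u_0,u_1)\|_{H^s}=\ep\leq\ep_1,
\]
the problem \eqref{eq-general} has a unique global solution with $\partial u\in C([0,\infty);H^s)$, and $\sup_t\|\partial u(t)\|_{H^s}\lesssim\ep$. If the $\gamma^{kl}$ are homogeneous polynomials of degree $p-1\geq3$, this holds for all $n\geq2$ and $s>\frac n2+1$.
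\end{theorem}

At and below $(n+3)/2$, even local existence fails.

\begin{theorem}\label{thm-nonexist}
Let $n\geq2$ and $1<p\leq\frac{n+3}2$, where $p$ is not an even integer. There exist $\phi,\psi\in C_c^\infty(\R^n)$ such that, for every rational $\ep>0$ and every $T>0$, the problem \eqref{eq-John} has no solution on $[0,T)\times B_T$.
\end{theorem}

The remaining cases follow from the argument of Zhou \cite{Zh}. The case $n=3$ below is due to John \cite{J80}.

\begin{proposition}\label{prop-blowup}
Let $2\leq p\leq p_G(n)$ and $\psi=0$. Let $0\not\equiv\phi\in C_c^\infty(B_1)$ be radial and nonnegative. Then \eqref{eq-John} has no global solution for any $\ep>0$.
\end{proposition}

\begin{remark}
The data in Theorem \ref{thm-nonexist} are specially constructed. We make no claim about generic data, or about solutions of lower regularity than $C^2$.
\end{remark}

We end the introduction with some examples.
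\begin{itemize}
\item Example 1: for \eqref{eq-John} with $n=2,3$, the critical power is $3$, and small data global existence fails at $p=3$. The cause is slow decay when $n=2$ and focusing when $n=3$.
\item Example 2: for $n\geq3$, the equation $\Box u=\partial_t[(\partial_tu)^3]$ has global small solutions by \cite{Kl}. The equation $\Box u=\partial_t(|\partial_tu|^3)$ need not have local ones.
\item Example 3: Theorem \ref{thm-global} applies to $\Box u=|\partial_tu|^{p-1}\partial_t^2u$ and to $\Box u=\operatorname{div}(|\nabla u|^{p-1}\nabla u)$. We do not prove sharpness for these two equations.
\end{itemize}

\section{Preliminary}
\subsection{Notations}
\begin{itemize}
\item We write $r=|x|$, $\partial=(\partial_0,\dots,\partial_n)=(\partial_t,\nabla)$, $\langle t\rangle=(1+t^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. The open ball of radius $R$ about the origin is $B_R$.
\item $\Gamma$ is any of the vector fields $\partial_k$, $x_k\partial_l-x_l\partial_k$, $t\partial_l+x_l\partial_t$, $t\partial_t+x\cdot\nabla$. The collection of products of at most $k$ of them is $\Gamma^{\leq k}$.
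\item We put $\kappa=(n-1)/2$. Thus $p\leq\frac{n+3}2$ means $p-2\leq\kappa$.
\item $A\lesssim B$ means $A\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.
\end{itemize}

\subsection{Estimates}
Let $L_g=\Box-\sum_{k\geq0,\,l\geq1}g^{kl}\partial_k\partial_l$, with small Lipschitz coefficients. If $\partial w\in L^\infty_tL^2_x$ and $L_gw\in L^1_tL^2_x$, then $\partial w\in C_tL^2_x$ and the standard energy inequality holds (cf.\ \cite[Chapter VI]{Ho}):
\begin{equation}\label{eq-energy}
\|\partial w(t)\|_2\lesssim\Big(\|\partial w(0)\|_2+\int_0^t\|L_gw\|_2\Big)\exp\Big(C\int_0^t\|\partial g\|_\infty\Big).
\end{equation}
We also use the Kato--Ponce estimate \cite{KP}: for $s>0$,
\begin{equation}\label{eq-KP}
\|[\Lambda^s,g]w\|_2\lesssim\|\nabla g\|_\infty\|w\|_{H^{s-1}}+\|g\|_{H^s}\|w\|_\infty.
\end{equation}

\begin{lemma}[Composition]\label{lem-comp}
If $\gamma\in\mathcal H_\mu$ and $2\leq s<\mu+\frac12$, then
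\[
\|\gamma(V)\|_{H^s}\lesssim\|V\|_{W^{1,\infty}}^{\mu-1}\|V\|_{H^s}.
\]
\end{lemma}

For estimates of this kind with scalar $V$, see \cite{BMS,PT}. We prove the lemma in the Appendix. When $\gamma$ is a polynomial, it holds for all $s\geq0$ by the usual product estimate.

The next lemma uses the subdivision of the time interval from Bahouri--Chemin \cite{BC} and Tataru \cite{Ta}.

\begin{lemma}\label{lem-Str}
Let $n\geq3$, $2<q<\infty$ and $s>\frac n2+1$. On $[0,T]$, uniformly in $T$,
\[
\|\partial u\|_{L^q_tW^{1,\infty}_x}\lesssim K:=\|\partial u\|_{L_t^\infty H^s}+\|\Box u\|_{L_t^1H^{s-1}}.
\]
\end{lemma}
\begin{proof}
Let $u_k$, $k\in\mathbb Z$, be the Littlewood--Paley piece of $u$ at frequency $2^k$. The Strichartz estimates \cite{GV} and Bernstein's inequality give, on any interval $I$,
\[
\|\partial u_k\|_{L^q(I;L^\infty)}\lesssim2^{k(\frac n2-\frac1q)}\big(\|\partial u_k\|_{L^\infty(I;L^2)}+\|\Box u_k\|_{L^1(I;L^2)}\big).
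\]
This is summable over $k\leq0$. For $k>0$, split $[0,T]$ into $2^k$ intervals on which $\|\Box u\|_{L^1(I;H^{s-1})}\leq2^{-k}K$. On each of them the right side is $\lesssim2^{k(\frac n2-\frac1q-s)}K$. Summing $q$th powers gives $\|\partial u_k\|_{L^qW^{1,\infty}}\lesssim2^{k(\frac n2+1-s)}K$, which is summable.
\end{proof}

\begin{lemma}[Klainerman--Sobolev inequality]\label{lem-KS}
Let $n=2$ and $2\leq q<\infty$. If $W$ is supported in $\{r\leq t+R\}$, then
\[
\|W(t)\|_q\lesssim\langle t\rangle^{\frac1q-\frac12}\|\Gamma^{\leq1}W(t)\|_2.
\]
\end{lemma}
\begin{proof}
For $t\leq1$ this is the embedding $H^1\subset L^q$. Let $t\geq1$. On $\{r\leq t/2\}$ we have $t|\partial W|\lesssim|\Gamma W|$, and the rescaled embedding gives the factor $t^{\frac2q-1}$. On $\{t/2\leq r\leq t+R\}$, apply the embedding in the radial and angular variables. The area element is comparable to $t$ times the product measure, which gives the factor $t^{\frac1q-\frac12}$.
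\end{proof}

\begin{lemma}[Uniqueness]\label{lem-unique}
Let $u,\tilde u$ solve the equation in \eqref{eq-John} on a compact region, with the same Cauchy data on its base. Suppose that $|F'(\partial_t\tilde u)|\leq\frac12$, and that the rest of the boundary is a future boundary which is spacelike or characteristic for $\tilde u$. If $p\geq2$, or if $\partial_t\tilde u$ does not vanish, then $u=\tilde u$.
\end{lemma}
\begin{proof}
The difference $w=u-\tilde u$ satisfies
\[
(1-F'(\partial_t\tilde u))\partial_t^2w-\Delta w=\big(F'(\partial_tu)-F'(\partial_t\tilde u)\big)\partial_t^2u=O(|\partial_tw|).
\]
The coefficient on the left is $C^1$. Multiply by $\partial_tw$, integrate, and apply Gronwall's inequality.
\end{proof}

\subsection{Characteristic coordinates}\label{sec-char}
Let $u$ be a radial solution with $|F'(\partial_tu)|\leq\frac12$. Put
\[
v=\partial_tu,\quad b=\sqrt{1-F'(v)},\quad z=\int_0^v\sqrt{1-F'(y)}\,dy,\quad m=r^{n-1}\partial_ru.
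\]
We regard $v$ and $b$ as functions of $z$, and set $D_\pm=\partial_r\pm b\,\partial_t$. The equation and the identity $\partial_t\partial_ru=\partial_rv$ are together equivalent to
\[
D_\pm m=\pm r^{n-1}D_\pm z.
\]
The integral curves of $D_+$ and $D_-$ are the outgoing and incoming characteristics.

Let $(\alpha,\beta)$ be $C^1$ coordinates, with $\alpha$ constant on incoming and $\beta$ constant on outgoing characteristics. Then $\partial_\alpha=r_\alpha D_+$, $\partial_\beta=r_\beta D_-$, and
\begin{equation}\label{eq-forms}
dt=b\,(r_\alpha\,d\alpha-r_\beta\,d\beta),\qquad dm=r^{n-1}(z_\alpha\,d\alpha-z_\beta\,d\beta).
\end{equation}
Assume $p>2$ or $z\neq0$, so that $b$ is $C^1$. The two forms are closed exactly when
\begin{equation}\label{eq-null}
z_{\alpha\beta}=-\frac\kappa r(z_\alpha r_\beta+z_\beta r_\alpha),\qquad r_{\alpha\beta}=-\lambda(z)(z_\alpha r_\beta+z_\beta r_\alpha),
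\end{equation}
where
\[
\lambda=\frac1{2b}\frac{db}{dz}=-\frac{F''(v)}{4b^3}.
\]
These equations hold first in distributions. Their right sides are continuous, so the mixed derivatives are continuous. Conversely, a $C^1$ solution of \eqref{eq-null} defines $t$ and $m$ by \eqref{eq-forms}. Where $(t,r)$ are coordinates, $du=v\,dt+r^{1-n}m\,dr$ then defines a radial solution.

The function $\lambda$ is smooth and negative for $z\neq0$. Both $b$ and $z/v$ are analytic functions of $\sgn(v)|v|^{p-1}$ near $0$. Hence, for small $z$,
\begin{equation}\label{eq-lambda}
\lambda(z)=-K_p|z|^{p-2}G\big(\sgn(z)|z|^{p-1}\big),\qquad K_p=\tfrac14p(p-1),
\end{equation}
with $G$ analytic and $G(0)=1$.

Finally, put $P=D_+z$, $Q=D_-z$ and $U=P+Q=2\partial_rz$. From \eqref{eq-null} we obtain the radial form of the Riccati equations of Lax \cite{La},
\begin{equation}\label{eq-PQ}
D_-P=U\Big(\lambda P-\frac\kappa r\Big),\qquad D_+Q=U\Big(\lambda Q-\frac\kappa r\Big),
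\end{equation}
as well as
\begin{equation}\label{eq-comm}
D_-\log|r_\alpha|=D_+\log|r_\beta|=-\lambda U,\qquad D_-D_+f=D_+D_-f+\lambda U(D_+f-D_-f).
\end{equation}
The last identity holds for $f\in C^1$ with $f_{\alpha\beta}$ continuous.

\section{Proof of Theorem \ref{thm-global}}
Write $V=\partial u$ and $M(t)=\|V(t)\|_{W^{1,\infty}}$. For small $V$, divide \eqref{eq-general} by $1-\gamma^{00}$ to put it in the form $L_{g(V)}u=0$. The $g^{kl}$ are smooth functions of the $\gamma^{kl}$ which vanish at the origin. The equation gives $|\partial_tV|\lesssim|\nabla V|$. By Lemma \ref{lem-comp} and Moser's estimate,
\begin{equation}\label{eq-g}
\|g(V)\|_\infty+\|\partial[g(V)]\|_\infty\lesssim M^{p-1},\qquad\|g(V)\|_{H^s}\lesssim M^{p-2}\|V\|_{H^s}.
\end{equation}

\begin{proposition}\label{prop-local}
Let $\frac n2+1<s<p-\frac12$, or let $s>\frac n2+1$ in the polynomial case. Small data give a unique solution on $[0,1]$, with $V\in C([0,1];H^s)$ and $\|V(t)\|_{H^s}\lesssim\|V(0)\|_{H^s}$. Moreover, on any interval $[0,T]$ where $\|V\|_{H^s}$ is small,
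\begin{equation}\label{eq-Hs}
\|V(t)\|_{H^s}\lesssim\|V(0)\|_{H^s}\exp\Big(C\int_0^tM^{p-1}\Big).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq-KP} and \eqref{eq-g}, a solution satisfies $\|L_g\Lambda^su\|_2\lesssim M^{p-1}\|V\|_{H^s}$. Then \eqref{eq-energy} and Gronwall's inequality give \eqref{eq-Hs}.

For existence, use the iteration $L_{g(\partial u^{(k)})}u^{(k+1)}=0$, starting from the free solution. The same estimates and $H^s\subset W^{1,\infty}$ bound $\partial u^{(k)}$ in $L^\infty([0,1];H^s)$ by $C\|V(0)\|_{H^s}$. Since $g$ is Lipschitz, \eqref{eq-energy} shows that the iteration contracts in the energy norm, and it also gives uniqueness. The limit has $V\in C_tH^s$, by the continuity statement in \eqref{eq-energy} applied to $\Lambda^su$. In particular $u\in C^2$.
\end{proof}

This shows that the exponent $(n+3)/2$ in Theorem \ref{thm-nonexist} is optimal also when $n=2$.

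\begin{proof}[Proof of Theorem \ref{thm-global}]
Consider a solution on $[0,T]$ with $E=\sup_t\|V\|_{H^s}\leq\ep_0$, where $\ep_0$ is a small constant. It suffices to prove $E\leq C\ep$ with $C$ independent of $T$. Indeed, for small $\ep$, Proposition \ref{prop-local} then extends the solution to $[0,T+1]$ with norm at most $\ep_0$.

Let $n\geq3$, and put $N(T)=\|M\|_{L^{p-1}(0,T)}$. By \eqref{eq-g} and the product estimate, $\|\Box u\|_{H^{s-1}}\lesssim M^{p-1}E$. Since $p-1>2$, Lemma \ref{lem-Str} gives
\[
N(T)\lesssim E+N(T)^{p-1}E.
\]
The same inequality holds on every shorter interval, so $N(T)\lesssim\ep_0$ by continuity. Now \eqref{eq-Hs} gives $E\lesssim\ep$.

Let $n=2$. The solution is supported in $\{r\leq t+R\}$, because $|\Box u|\lesssim|\partial u|$. Put
\[
\mathcal E(t)=\|V\|_{H^s}+\|\Gamma^{\leq2}V\|_2,\qquad\mathcal N(t)=\|\Gamma^{\leq1}V\|_\infty.
\]
These are finite and continuous in $t$, since $s>2$, and $\mathcal E(0)\lesssim\ep$. As $p>3$, the function $g$ is $C^2$, with $|g^{(k)}(V)|\lesssim|V|^{p-1-k}$ for $k\leq2$. Commuting the equation with at most two vector fields, we find
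\[
|L_g\Gamma^{\leq2}u|\lesssim\mathcal N^{p-1}|\Gamma^{\leq2}V|.
\]
Together with \eqref{eq-energy} and \eqref{eq-Hs}, this gives
\begin{equation}\label{eq-2d}
\mathcal E(t)\lesssim\ep\exp\Big(C\int_0^t\mathcal N^{p-1}\Big).
\end{equation}
Let $W=\Gamma^{\leq1}V$ and $\vartheta=\min\{s-2,\frac12\}$. The support condition gives $\|W\|_{C^\vartheta}\lesssim\langle t\rangle\mathcal E$, and Lemma \ref{lem-KS} gives $\|W\|_q\lesssim\langle t\rangle^{\frac1q-\frac12}\mathcal E$. We interpolate:
\[
\|W\|_\infty\lesssim\|W\|_q^{1-\tau}\|W\|_{C^\vartheta}^\tau,\qquad\tau=\frac2{2+q\vartheta}.
\]
Taking $q$ large, we get $\mathcal N\lesssim\langle t\rangle^{-\frac12+\nu}\mathcal E$ for any fixed $\nu>0$. Choose $\nu$ with $(\frac12-\nu)(p-1)>1$. Then \eqref{eq-2d} and a continuity argument give $\mathcal E\lesssim\ep$.
\end{proof}

\section{Proof of Theorem \ref{thm-nonexist}}
We first construct a solution whose zero set contains a piece of an incoming cone. We then show that no such solution can remain $C^2$ at the vertex. For $p<2$, a variant of the construction forms a shock directly.

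\subsection{Construction of the data}
\begin{proposition}\label{prop-data}
Let $p>1$, $p\neq2$. For small $a>0$ there are radial $f_a,g_a\in C_c^\infty(B_2)$, tending to $0$ in $C^\infty$ as $a\to0$, with the following properties.
\begin{enumerate}
\item If $p<2$, no solution on $[0,1]\times\overline{B_2}$ has data $(f_a,g_a)$.
\item If $p>2$, then $g_a\neq0$ on $\{r=1\}$. For any radial solution on $[0,1]\times\overline{B_2}$ with data $(f_a,g_a)$, the incoming characteristic from $(t,r)=(0,1)$ contains an arc on which $z=0$ and $P\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a Goursat problem.} Fix a small $d=d(n)>0$. Let
\[
\chi(\beta)=c\,e^{-1/(d/4-\beta)}\quad(\beta<d/4),\qquad\chi(\beta)=0\quad(\beta\geq d/4),
\]
with $c>0$ so small that $\chi,|\chi'|\leq d$ on $[0,d]$. For all $k$ and all $0<\nu<1$,
\begin{equation}\label{eq-chi}
|\chi^{(k)}|\leq C_{k,\nu}\,\chi^{1-\nu}.
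\end{equation}
If $p>2$, let $0<\eta\leq d$ be arbitrary. If $p<2$, define $\eta$ by
\[
K_p\,a^{p-1}\eta^{p-2}=32/d.
\]
In that case $\eta$ is a constant times a positive power of $a$. Constants below are independent of $a$ and $\eta$.

Put $z=a\zeta$ and $\lambda_a(\zeta)=a\lambda(a\zeta)$. On $\mathcal R=[-d,0]\times[0,d]$ we solve \eqref{eq-null} in the form
\begin{equation}\label{eq-Goursat}
\zeta_{\alpha\beta}=-\frac\kappa rJ,\qquad r_{\alpha\beta}=-\lambda_a(\zeta)J,\qquad J=\zeta_\alpha r_\beta+\zeta_\beta r_\alpha,
\end{equation}
for $X=(\zeta,r)$, with
\[
X(\alpha,0)=(\alpha-\chi(0)-\eta,\ 1+\alpha),\qquad X(0,\beta)=(-\chi(\beta)-\eta,\ 1-\beta).
\]
Consider the convex set of $C^1$ maps with these boundary values and
\[
|\zeta_\alpha-1|\leq\tfrac12,\quad|r_\beta+1|\leq\tfrac12,\quad|r_\alpha|\leq200,\quad|\zeta_\beta|\leq\tfrac1{1600}.
\]
On this set $\frac12\leq r\leq1$, $-3\leq J\leq-\frac18$, and
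\begin{equation}\label{eq-zeta}
\chi(\beta)+\eta+\tfrac12|\alpha|\leq-\zeta\leq4d.
\end{equation}
By \eqref{eq-lambda}, for small $a$ we have $|\lambda_a|\leq64/d$ and $\int_{-d}^0|\lambda_a|\,d\alpha\lesssim a^{p-1}$. So the next Picard iterate satisfies
\[
|\zeta_\alpha-1|\leq6\kappa d,\quad|\zeta_\beta|\leq(1+6\kappa)d,\quad|r_\alpha-1|\leq192,\quad|r_\beta+1|\lesssim a^{p-1}.
\]
The set is therefore invariant. Since $\zeta\leq-\eta$, the right sides of \eqref{eq-Goursat} are smooth and Lipschitz on it. The iteration contracts in the $C^1$ norm with weight $e^{-A(|\alpha|+\beta)}$, for $A$ large depending on $\eta$. This gives a solution on $\mathcal R$, which is smooth by the usual differentiation argument.

\emph{Step 2: uniform bounds.} For $p>2$, write $f\preceq w$ if $|f|\lesssim w$. For $p<2$, write $f\preceq w$ if $|f|\leq C_\nu\eta^{-\nu}w$ for every $\nu>0$. We claim that on $\mathcal R$
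\begin{equation}\label{eq-tangential}
\partial_\beta^kX_\alpha\preceq1,\qquad\partial_\beta^kX_\beta\preceq1,\qquad\partial_\beta^k[\lambda_a(\zeta)]\preceq1\qquad(k\geq0).
\end{equation}
Step 1 gives the case $k=0$. Assume \eqref{eq-tangential} for all orders below $k$. Applying $\partial_\beta^{k-1}$ to \eqref{eq-Goursat} gives the first bound. Integrate it from $\alpha=0$ and use \eqref{eq-chi} and \eqref{eq-zeta}. For $1\leq l\leq k$ and any $0<\nu<1$ we get
\[
\partial_\beta^l\zeta\preceq|\chi^{(l)}|+|\alpha|\lesssim|\zeta|^{1-\nu}.
\]
By \eqref{eq-lambda}, $|\lambda_a^{(l)}(\zeta)|\lesssim a^{p-1}|\zeta|^{p-2-l}$. The chain rule then gives
\[
\partial_\beta^k[\lambda_a(\zeta)]\preceq a^{p-1}|\zeta|^{p-2-k\nu}.
\]
If $p>2$, choose $k\nu<p-2$. If $p<2$, use $a^{p-1}|\zeta|^{p-2}\lesssim1$ and $|\zeta|\geq\eta$. This proves the third bound. Finally, apply $\partial_\beta^k$ to \eqref{eq-Goursat}. The result is a linear ODE in $\alpha$ for $\partial_\beta^kX_\beta$, with bounded coefficients and source $\preceq1$. Gronwall's inequality from $\alpha=0$ proves the second bound.

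Now consider
\[
\mathcal O=\mathcal R\cap\big(\{\alpha\leq-d/16\}\cup\{\beta\leq d/8\}\big).
\]
On $\mathcal O$ we have $|\zeta|\gtrsim1$, so $\lambda_a$ and all its derivatives are $O(a^{p-1})$. With each point, $\mathcal O$ contains the vertical segment down to $\beta=0$. Induction on $k$ and Gronwall's inequality in $\beta$ therefore bound $\partial_\alpha^kX_\alpha$ on $\mathcal O$. Mixed derivatives are given by \eqref{eq-Goursat}. Thus all derivatives of $X$ are $\preceq1$ on $\mathcal O$, and $r_\alpha=1+O(a^{p-1})$ there.

If $p>2$, we let $\eta\to0$. The maps $X$ and $X_\beta$ are uniformly Lipschitz, so they converge uniformly along a subsequence. Then $X_\alpha$ converges uniformly too, because it solves a linear ODE in $\beta$ whose coefficients converge uniformly. We obtain a $C^1$ solution with $\eta=0$, which is smooth on $\mathcal O$ with the same bounds. For $p>2$ we use this solution from now on. It has $r_\alpha=1+O(a^{p-1})$ on all of $\mathcal R$.

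\emph{Step 3: return to $(t,r)$.} Define $t$ and $m$ by \eqref{eq-forms}, both vanishing at $(0,0)$. Then
\[
t_\beta=1+O(a^{p-1}),\qquad t=\alpha+\beta+O(a^{p-1}).
\]
Let $\mathcal T=\mathcal R\cap\{t\geq0,\ \beta\leq d/2\}$. Its base $\{t=0\}$ lies in $\mathcal O$. Let $t_*\in(0,\infty]$ be the infimum of $t$ over the points of $\mathcal T$ where $r_\alpha\leq0$.

On $\mathcal T\cap\{t<t_*\}$ we have $t_\alpha,t_\beta>0$. Each level set of $t$ there is a single arc from $\alpha=0$ to $\beta=d/2$, and along it $dr/d\alpha=2r_\alpha>0$. Hence $(t,r)$ are $C^1$ coordinates on this set. By Subsection \ref{sec-char}, we get a radial solution $\tilde u$ on its image. The lateral boundaries of the image are characteristic. We normalize $\tilde u(0,1)=0$.

The data of $\tilde u$ are smooth on an interval $[r_1,1]$, with $r_1=1-d+o(1)$. All their derivatives are $\preceq a$, so they tend to $0$ in $C^\infty$. Seeley's extension operator \cite{Se} and a cutoff give $f_a$ and $g_a$. By Lemma \ref{lem-unique}, any solution with these data agrees with $\tilde u$ on the image.

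If $p>2$, then $t_*=\infty$ and $\zeta(0,0)\neq0$. On the arc $\alpha=0$, $d/4\leq\beta\leq d/2$, we have $z=0$ and $P=a\zeta_\alpha/r_\alpha>0$. This proves (2).

If $p<2$, then $r_{\alpha\beta}=|\lambda_a|J<0$ everywhere. On the same arc, $|\lambda_a|\geq16/d$ and $J=-\zeta_\alpha\leq-\frac12$. Hence $r_\alpha(0,d/2)\leq-1$, and $t_*<\infty$. Take a point of $\mathcal T$ with $t=t_*$ and $r_\alpha\leq0$, and approach it with $\alpha$ fixed and $\beta$ increasing. Then $r_\alpha\to0^+$, so $P=a\zeta_\alpha/r_\alpha\to\infty$. This is impossible for a $C^2$ solution, which proves (1).
\end{proof}

\subsection{The obstruction at the vertex}
\begin{proposition}\label{prop-vertex}
Let $2<p\leq\frac{n+3}2$, where $p$ is not an even integer. Let $u$ be a radial solution with $|F'(\partial_tu)|\leq\frac12$, defined near a closed incoming characteristic arc $\Sigma$ which ends on the axis $r=0$. Suppose that $u$ is $C^\infty$ and $\partial_tu\neq0$ near the initial point of $\Sigma$. Then $P=0$ almost everywhere on $\Sigma\cap\{z=0\}$.
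\end{proposition}

\begin{proof}
Write
\[
p-2=j+\theta,\qquad j\in\{0,1,\dots\},\quad0<\theta\leq1.
\]
Then $\kappa\geq j+\theta$. If $\theta=1$, then $p$ is odd and $j$ is even. By \eqref{eq-lambda}, $\lambda\in C^j$, the derivative $\lambda^{(j)}$ is H\"older continuous of order $\theta$, and
\begin{equation}\label{eq-lambdaj}
\lambda^{(j)}(z)=c_j\sgn(z)^j|z|^\theta+o(|z|^\theta)\quad(z\to0),\qquad c_j\neq0.
\end{equation}

\emph{Step 1: coordinates and algebra.} Extend $b$ from a neighbourhood of $\Sigma$ to a positive $C^1$ function of $(t,r)$, constant outside a compact set. Label each characteristic by the time at which it meets the axis. This gives $C^1$ coordinates $(\alpha,\beta)$, with $r_\alpha>0>r_\beta$, in which the axis is $\{\alpha=\beta\}$. Compose both labels with one increasing $C^1$ diffeomorphism so that
\[
\Sigma=\{\alpha=0,\ \beta_0\leq\beta\leq0\},\qquad r_\alpha(\alpha,\beta_0)=1\ \text{ for small }\alpha.
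\]
We work where $|\alpha|$ is small and $\beta_0\leq\beta<\alpha$. There $\sigma:=\alpha-\beta\sim r$. The symbol $o(\sigma^k)$ stands for a quantity bounded by $e(\sigma)\sigma^k$, where $e$ is a bounded increasing function with $e(0^+)=0$, independent of all other variables. The functions $P$ and $Q$ are continuous up to the axis, and $U=2\partial_rz$ vanishes there. Hence $U=o(1)$.

Put $P_i=D_+^iP$ and $\lambda_i=\lambda^{(i)}(z)$. Consider polynomials in the symbols $r^{-1},Q,P_i,\lambda_i$. Give $r^{-1}$ weight $1$, give $P_i$ weight $i$, and give the other symbols weight $0$. The operator $D_+$ acts on such polynomials by \eqref{eq-PQ} and
\[
D_+r^{-1}=-r^{-2},\qquad D_+P_i=P_{i+1},\qquad D_+\lambda_i=\lambda_{i+1}P.
\]
It raises the weight by at most one. It also preserves the ideal $\mathcal I$ generated by $U,P_1,P_2,\dots$. Define
\[
\Pi_0=U(\lambda_0P-\kappa r^{-1}),\qquad\Pi_{i+1}=D_+\Pi_i+\lambda_0U(P_{i+1}-\Pi_i).
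\]
By induction, $\Pi_i$ belongs to $\mathcal I$, has weight at most $i+1$, and involves $P_l$ and $\lambda_l$ only for $l\leq i$. For $i\geq1$ it is affine in the pair $(P_i,\lambda_i)$. Moreover,
\begin{equation}\label{eq-Pi}
\frac{\partial\Pi_i}{\partial P_i}=-\frac\kappa r+\lambda_0\big(P+(i+1)U\big),\qquad\frac{\partial\Pi_i}{\partial\lambda_i}=UP^{i+1}.
\end{equation}

\emph{Step 2: regularity forced by the vertex.} We prove by induction on $0\leq i\leq j$ that $P_i$ exists, is continuous, and satisfies
\begin{equation}\label{eq-induction}
\partial_\beta P_i=r_\beta\Pi_i,\qquad P_i=o(\sigma^{-i})\ \text{ if }i\geq1.
\end{equation}
The case $i=0$ is \eqref{eq-PQ}. Assume the claim up to order $i$. Then any element of $\mathcal I$ of weight at most $k$, in the symbols of index at most $i$, is $o(\sigma^{-k})$.

Call $r_\beta$, $r^{-1}$, $Q$, and $P_l,\lambda_l$ with $l<i$, the \emph{regular} variables, where $r_\beta$ has weight $0$. They are $C^1$ in $\alpha$. By \eqref{eq-PQ} and \eqref{eq-comm}, a regular variable $y$ of weight $k$ satisfies
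\begin{equation}\label{eq-regular}
\partial_\alpha y=r_\alpha D_+y=O(\sigma^{-k-1}),\quad\text{with $o$ in place of $O$ unless }y=r^{-1}.
\end{equation}
The exception is harmless, because all derivatives of $\Pi_i$ with respect to $r^{-1}$ lie in $\mathcal I$.

For $|h|\leq\sigma/2$, put $\delta_hf=f(\alpha+h,\beta)-f(\alpha,\beta)$. Then $\delta_hP_i=o(\sigma^{-i})$; for $i=0$ this is the uniform continuity of $P$. Take the difference of \eqref{eq-induction}, changing one variable at a time. By \eqref{eq-Pi} and \eqref{eq-regular},
\[
\partial_\beta\delta_hP_i=\Big(-\kappa\frac{r_\beta}r+O(1)\Big)\delta_hP_i+O(|\delta_h\lambda_i|)+|h|\,o(\sigma^{-i-2}).
\]
We have $|\delta_h\lambda_i|\lesssim|h|^{\theta_i}$, with $\theta_i=1$ for $i<j$ and $\theta_j=\theta$. Multiply by $r^\kappa$ and integrate away from the axis, starting at $\sigma=2|h|$. Gronwall's inequality gives
\begin{equation}\label{eq-difference}
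\sigma^\kappa|\delta_hP_i|\leq o(|h|^{\kappa-i})+|h|\int_{|h|}^\sigma o(\rho^{\kappa-i-2})\,d\rho+C|h|^{\theta_i}\sigma^{\kappa+1}.
\end{equation}

Suppose $i<j$. Then \eqref{eq-induction} is an ODE for $P_i$ whose coefficients are $C^1$ in the parameter $\alpha$. Its data at $\beta=\beta_0$ are smooth in $\alpha$. So $P_i$ is $C^1$, with continuous mixed derivative, and \eqref{eq-comm} gives $\partial_\beta P_{i+1}=r_\beta\Pi_{i+1}$. Since $\kappa>i+1$, we may divide \eqref{eq-difference} by $|h|$ and let $h\to0$. This gives $P_{i+1}=o(\sigma^{-i-1})$ and completes the induction.

From now on $i=j$. Put $\omega=\frac34\theta$. Since $\omega<1$ and $\omega<\kappa-j$, estimate \eqref{eq-difference} gives
\begin{equation}\label{eq-Holder}
\delta_hP_j=(|h|/\sigma)^\omega\,o(\sigma^{-j}).
\end{equation}
Also $\delta_h\lambda_j=O(|h|^\theta)=(|h|/\sigma)^\omega o(1)$. Take the difference of $\partial_\beta\log r_\alpha=-\lambda_0Ur_\beta$ and integrate from $\beta_0$, where $r_\alpha=1$. This gives $\delta_hr_\alpha=O(|h|^\omega)$. Using these bounds in $\partial_\alpha y=r_\alpha D_+y$, we find for each regular variable $y$ of weight $k$
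\begin{equation}\label{eq-Taylor}
\delta_hy=h\,\partial_\alpha y+(|h|/\sigma)^{1+\omega}O(\sigma^{-k}),
\end{equation}
again with $o$ in place of $O$ unless $y=r^{-1}$.

\emph{Step 3: the singular coefficient on $\Sigma$.} Set $\alpha=0$. Expand the polynomial $r_\beta\Pi_j$ about its value on $\Sigma$:
\begin{equation}\label{eq-expansion}
\partial_\beta\delta_hP_j=A\,\delta_hP_j+r_\beta UP^{j+1}\delta_h\lambda_j+Bh+E_h.
\end{equation}
Here $A=-\kappa r_\beta/r+O(1)$, and $Bh$ collects the terms $h\,\partial_\alpha y$ from \eqref{eq-Taylor}. Both $A$ and $B$ are independent of $h$.

The error $E_h$ has three sources: the remainders in \eqref{eq-Taylor}; products of at least two increments, one of them regular; and products of at least two increments of $P_j,\lambda_j$ alone. The first two are $(|h|/\sigma)^{1+\omega}o(\sigma^{-j-1})$, by \eqref{eq-regular}, \eqref{eq-Holder} and \eqref{eq-Taylor}. The third occurs only for $j=0$. It comes from the term $r_\beta\lambda_0PU$ and is $O((|h|/\sigma)^{2\omega})$. Since $\kappa\geq j+\theta$, $\kappa-2\omega>-1$ and $2\omega>\theta$, we obtain
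\begin{equation}\label{eq-error}
\int_{\sigma\geq2|h|}\sigma^\kappa|E_h|\,d\beta\lesssim|h|^{1+\omega}\int_{|h|}^{|\beta_0|}o(\rho^{\theta-2-\omega})\,d\rho+|h|^{2\omega}=o(|h|^\theta).
\end{equation}

For $h>0$, define
\[
\Delta_h=\delta_{2h}-2\delta_h\quad\text{if }\theta<1,\qquad\Delta_h=\delta_h+\delta_{-h}\quad\text{if }\theta=1.
\]
This combination removes the term $Bh$ from \eqref{eq-expansion}. Multiply by $I=\exp(-\int_{\beta_0}^\beta A)\sim\sigma^\kappa$ and integrate over $\beta_0\leq\beta\leq-4h$. The boundary term at $\beta_0$ is $O(h^2)$, because $u$ is smooth there. The boundary term at $\beta=-4h$ is $o(h^{\kappa-j})$, hence $o(h^\theta)$. With \eqref{eq-error} we conclude that
\begin{equation}\label{eq-limit}
\lim_{h\to0}\int_{\beta_0}^{-4h}I\,r_\beta\,UP^{j+1}\,h^{-\theta}\Delta_h\lambda_j\,d\beta=0.
\end{equation}

The quotient $h^{-\theta}\Delta_h\lambda_j$ is bounded. Where $z\neq0$ it tends to $0$, since $\lambda_j$ is $C^1$ in $\alpha$ there. Where $z=0$, we have $z(h,\beta)=hr_\alpha P+o(h)$. By \eqref{eq-lambdaj} the quotient then tends to
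\[
c\,\sgn(P)^j|r_\alpha P|^\theta,
\]
where $c=(2^\theta-2)c_j$ if $\theta<1$ and $c=2c_j$ if $\theta=1$. The second case uses that $j$ is even. In both cases $c\neq0$.

At almost every point of $\Sigma\cap\{z=0\}$ we have $z_\beta=0$, so $Q=0$ and $U=P$. Since $j+2+\theta=p$, dominated convergence turns \eqref{eq-limit} into
\[
\int_{\Sigma\cap\{z=0\}}I\,r_\beta\,r_\alpha^\theta\,|P|^p\,d\beta=0.
\]
As $I\,r_\beta\,r_\alpha^\theta<0$, the proposition follows.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm-nonexist}]
Let $\mathcal C=\{0\leq t\leq2,\ r\leq10-2t\}$. We claim that no solution on $\mathcal C$ with $|F'(\partial_tu)|\leq\frac12$ has data $(f_a,g_a)$. For $p<2$ this is Proposition \ref{prop-data}(1).

Let $p>2$, and suppose that $u$ is such a solution. Its wave speed $1/b$ is at most $\sqrt2$, so $u$ is radial by Lemma \ref{lem-unique}. Since $b\leq\sqrt{3/2}$, the incoming characteristic from $(0,1)$ reaches the axis before time $2$. Near $(0,1)$ we have $\partial_tu\neq0$, so the equation is smooth there. By the classical local theory and uniqueness, $u$ is $C^\infty$ near that point. Let $\Sigma$ be this characteristic, started at a small positive time. Propositions \ref{prop-data}(2) and \ref{prop-vertex} now contradict each other. This proves the claim.

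The equation is invariant under translations and under $u\mapsto\ell\,u(t/\ell,x/\ell)$. Let $(\ep_k)_{k\geq1}$ list every positive rational number infinitely often. Put $x_k=2^{-k}e_1$ and $\ell_k=2^{-k}/100$. The closed balls of radius $10\ell_k$ about the points $x_k$ are disjoint. Define
\[
(\phi,\psi)(x)=\sum_{k\geq1}\ep_k^{-1}(\ell_kf_{a_k},\,g_{a_k})\Big(\frac{x-x_k}{\ell_k}\Big),
\]
with $a_k$ so small that the $k$th term has $C^k$ norm at most $2^{-k}$. Then $\phi,\psi\in C_c^\infty$ and $\psi(0)=0$.

Suppose that $u$ solves \eqref{eq-John} on $[0,T)\times B_T$ for some rational $\ep>0$. By continuity, $|F'(\partial_tu)|\leq\frac12$ near the origin. For large $k$ with $\ep_k=\ep$, the function $\ell_k^{-1}u(\ell_kt,x_k+\ell_kx)$ is a solution on $\mathcal C$ of the kind just excluded.
\end{proof}

\section{Proofs of Proposition \ref{prop-blowup} and Theorem \ref{thm-main}}
\begin{proof}[Proof of Proposition \ref{prop-blowup}]
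We follow \cite{Zh}. Let $u$ be a global solution. By Lemma \ref{lem-unique} with $\tilde u=0$, it is supported in $\{r\leq t+1\}$. For $x=(y,x')$, put
\[
W(t,y)=\int_0^t\!\!\int_{\R^{n-1}}u\,dx'\,d\tau,\qquad H(t,y)=\int_{\R^{n-1}}|\partial_tu|^p\,dx'.
\]
Then $(\partial_t^2-\partial_y^2)W=H$, with $W(0,y)=0$ and $\partial_tW(0,y)=\ep\int\phi\,dx'$. By d'Alembert's formula, for $t\geq1$,
\[
W(t,t)\geq Y(t):=c\,\ep+\frac12\int_1^t\int_{y-1}^yH(\tau,y)\,d\tau\,dy,\qquad c=\frac14\int\phi>0.
\]
The support condition gives
\[
W(y,y)=\int_{y-1}^y(y-\tau)\int\partial_tu\,dx'\,d\tau\qquad(y\geq1),
\]
and $|x'|^2\leq3y$ on the support of the integrand. By H\"older's inequality,
\[
Y(y)^p\leq W(y,y)^p\lesssim y^{\kappa(p-1)}\,Y'(y).
\]
Since $\kappa(p-1)\leq1$, the positive function $Y$ becomes infinite in finite time. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
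Assume (2). If $p>p_*(n)$, or if $p\geq4$ is even, apply Theorem \ref{thm-global} with $\gamma^{00}=F'(\partial_tu)$. In the remaining case, $p=2$ and $n\geq4$. Then (1) is the theorem of Klainerman \cite{Kl} that smooth quadratic nonlinearities in $(\partial u,\partial^2u)$ admit global small solutions for $n\geq4$.

Assume that (2) fails. If $p\leq\frac{n+3}2$ is not an even integer, apply Theorem \ref{thm-nonexist}. Otherwise, either $p=2$ and $n\leq3$, or $n=2$ and $\frac52<p\leq3$. Both cases are covered by Proposition \ref{prop-blowup}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem-comp}}
We may assume that $L$ is the identity and, by homogeneity, that $\|V\|_{W^{1,\infty}}\leq1$. By Plancherel's theorem, $\|f\|_{H^s(\R^n)}^2$ is comparable to the sum over the coordinate directions of the integrals of the squared one-dimensional $H^s$ norms. So we may also assume $n=1$.

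For $|y|\leq1$, write
\[
\gamma(y)=\sum_{k\geq0}2^{-k\mu}\Phi(2^ky),
\]
with $\Phi$ smooth and supported in $\{\frac12\leq|y|\leq2\}$. Since $s-\frac12<\mu$, it suffices to prove
\begin{equation}\label{eq-dyadic}
\|\Phi(KV)\|_{H^s}\lesssim K^{s-\frac12}\|V\|_{H^s},\qquad K\geq1.
\end{equation}

The gain of $K^{-1/2}$ comes from an integration by parts due to Bourdaud \cite{Bo}. Let $w$ be a component of $V$. Let $\Psi$ be the odd primitive of the indicator function of $[-2/K,2/K]$. Since $|w'|\leq1$,
\begin{equation}\label{eq-Bourdaud}
\int_{|w|\leq2/K}(w')^4=-3\int\Psi(w)(w')^2w''\lesssim K^{-1}\|V\|_{H^2}^2.
\end{equation}

Write $s=m+\theta$, with $m\geq2$ an integer and $0\leq\theta<1$. Clearly $\|\Phi(KV)\|_2\lesssim K\|V\|_2$. The $m$th derivative of $\Phi(KV)$ is a sum of terms
\[
T=K^l\,\Phi^{(l)}(KV)\big[V^{(k_1)},\dots,V^{(k_l)}\big],\qquad k_i\geq1,\quad k_1+\dots+k_l=m.
\]
\begin{itemize}
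\item Let $l=1$. Multiplication by $\Phi'(KV)$ has norm $O(1)$ on $L^2$ and $O(K)$ on $H^1$. Hence $\|T\|_{H^\theta}\lesssim K^{1+\theta}\|V\|_{H^s}$.
\item Let $2\leq l\leq m-1$. The Gagliardo--Nirenberg inequalities, applied to the bounded function $V'\in H^{m-1}$, give $\|T\|_2\lesssim K^l\|V\|_{H^m}$ and $\|T'\|_2\lesssim K^{l+1}\|V\|_{H^m}$. Hence $\|T\|_{H^\theta}\lesssim K^{s-1}\|V\|_{H^s}$.
\item Let $l=m$. The term vanishes unless $|V|\leq2/K$, and there
\[
|T|\lesssim K^m|V'|^2,\qquad|T'|\lesssim K^{m+1}|V'|^2+K^m|V''|.
\]
By \eqref{eq-Bourdaud}, $\|T\|_2\lesssim K^{m-\frac12}\|V\|_{H^2}$ and $\|T'\|_2\lesssim K^{m+\frac12}\|V\|_{H^2}$. Hence $\|T\|_{H^\theta}\lesssim K^{s-\frac12}\|V\|_{H^s}$.
\end{itemize}
This proves \eqref{eq-dyadic}.\qed

\end{document}
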